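# A short proof of the second-order Poisson law for primes in short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming a uniform Hardy–Littlewood hypothesis, Freiberg recently found the second-order term in the Poisson law for primes in intervals of logarithmic length. We give a short proof of his theorem in its general form. The main step reduces the average of the $k$-tuple singular series to the case $k=2$, uniformly in $k$, using only Legendre's sieve, Möbius inversion and Rankin's trick. The inclusion–exclusion series can then be summed term by term.

## 1. Introduction

### 1.1 The theorem

Let $H,N\ge 2$ and $M\ge0$ be integers, and write $[H]=\{1,\dots,H\}$. Put

$$X(n)=\pi(n+H)-\pi(n),\qquad P(m)=\frac1N\,\#\{M<n\le M+N: X(n)=m\}.$$

The approximation to $P(m)$ will be

$$Q(m;\lambda)=\frac{e^{-\lambda}\lambda^m}{m!}\Big\{1-\frac{\eta}{2}\big((m-\lambda)^2-m\big)\Big\},\qquad \eta=\frac{\log H+\log 2\pi+\gamma-1}{H},$$

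where

$$\lambda=\frac H\Lambda,\qquad \Lambda=\frac1N\int_M^{M+N}\log t\,dt .$$

Explicitly, $\Lambda=\log N+(\alpha+1)\log(\alpha+1)-\alpha\log\alpha-1$ with $\alpha=M/N$. For $M=0$ this gives $\lambda=H/(\log N-1)$.

For a $k$-element set $\mathcal H\subseteq[H]$, let $\nu_p(\mathcal H)$ be the number of residue classes it occupies modulo $p$. Put

$$\mathfrak S(\mathcal H)=\prod_p\Big(1-\frac{\nu_p(\mathcal H)}p\Big)\Big(1-\frac1p\Big)^{-k},\qquad J_k=\frac1N\int_{\max(2,M)}^{M+N}\frac{dt}{(\log t)^k}.$$

The error in the Hardy–Littlewood conjecture is

$$E(\mathcal H)=\#\{M<n\le M+N:\ n+h\text{ is prime for all }h\in\mathcal H\}-\mathfrak S(\mathcal H)NJ_k .$$

It enters only through the signed sums

$$\Delta_k=\frac1N\sum_{\substack{\mathcal H\subseteq[H]\\|\mathcal H|=k}}E(\mathcal H),\qquad R_j=\sum_{\ell=0}^j(-1)^\ell\binom{m+\ell}{m}\Delta_{m+\ell}.$$

**Theorem 1** (Freiberg [3]). *Fix an integer $m\ge0$ and real numbers $U,\delta,\varepsilon>0$. Let $H\to\infty$ with $H\le U\log N$. Let $L$ be the least even integer with $L\ge(1+\delta)\log H/\log\log H$, and put $K=m+L+1$.*

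*(a) Unconditionally, and uniformly in $M\ge0$ and $N$,*

$$P(m)=Q(m;\lambda)+O\big(|R_L|+|R_{L+1}|+H^{-3/2+\varepsilon}+H^{-1-\delta+\varepsilon}\big).$$

*In particular, if $|R_L|+|R_{L+1}|=o(1/H)$, then*

$$P(m)=Q(m;\lambda)+o(1/H).\tag{1}$$

*The same statements hold with $HJ_1$ in place of $\lambda$.*

*(b) Suppose that $M=O(N)$, and fix $B\ge1$ and $\sigma,\theta>0$. Then $|R_L|+|R_{L+1}|=o(1/H)$, and so (1) holds, if any one of the following holds uniformly for $2\le k\le K$:*

1. *$|\Delta_k|\le\tau\,(BH/\log N)^k/k!$, where $\tau=o(1/H)$;*
2. *$E(\mathcal H)\ll B^kN/(\log N)^{k+1+\sigma}$ for all $k$-element sets $\mathcal H\subseteq[H]$;*
3. *$E(\mathcal H)\ll B^kN^{1-\theta}$ for all $k$-element sets $\mathcal H\subseteq[H]$.*

This contains the general theorem [3, Theorem 8.8], with the same hypotheses and the same truncation order. It also contains the introductory theorem [3, Theorem 1.2]. That theorem asserts (1) for $M=0$ and $H\asymp\log N$, assuming $E(\mathcal H)\ll N^{1/2+\varepsilon}$ for $2\le k\le\log H$. Since $K\le\log H$ for large $H$, this assumption implies condition 3.

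### 1.2 Previous work

Let $\sum^*$ denote a sum over ordered tuples with distinct entries, and put

$$A_k=H^{-k}\sum\nolimits^*_{h\in[H]^k}\mathfrak S(h),\qquad\text{so that } A_0=A_1=1 .$$

Gallagher [5] derived the first-order Poisson law from the fact that $A_k\to1$ for fixed $k$. Goldston [6, (33)] (see also [9, (47)–(48)]) showed that

$$A_2=1-\eta+O_\varepsilon(H^{-3/2+\varepsilon}).\tag{2}$$

Montgomery and Soundararajan [9, (17)] extended this to each fixed $k$:

$$A_k=1-\binom k2\eta+O_{k,\varepsilon}(H^{-3/2+\varepsilon}).\tag{3}$$

Their proof rests on the exponential-sum estimates of Montgomery and Vaughan [10] for moments of reduced residues. Kuperberg [8, Theorem 1.1] proved that $A_k=1+O(H^{-\beta})$ for $k\ll(\log H)^c$, where $c<1/2$ and $\beta=\beta(c)>0$. Jha [7] obtained conditional first-order Poisson laws for growing $\lambda$, with error terms too large to detect $\eta$.

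The difficulty in Theorem 1 is that $k$ must grow to about $\log H/\log\log H$, where (3) does not apply. Freiberg's proof, the only one I know of, gets round this by treating the whole alternating sum at once. He sieves $[H]$ randomly by the primes up to $H^3$ and bounds the number of survivors by Selberg's sieve. He controls its fourth moment by [9, Theorem 1], which depends on [10]. He then thins the survivors at random, expands a complex generating function, and extracts its coefficients by Cauchy's formula.

### 1.3 What is new

We replace all of those steps by a direct, elementary proof of the following estimate.

**Theorem 2.** *For each $\varepsilon>0$ there is a constant $C$ such that, for all integers $2\le k\le H$,*

$$\Big|A_k-1-\binom k2(A_2-1)\Big|\le (C\log k)^kH^{-3/2+\varepsilon}.$$

With (2), this reproves (3) without exponential sums, and shows that (3) holds uniformly for $k=o(\log H/\log\log\log H)$. Since $\sum_k(C\log k)^k/k!$ converges, Theorem 1 follows by adding up the errors in absolute value. Working term by term also reduces the averaging of the density $1/\log t$ to one short lemma.

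The idea is as follows. Restrict the singular series to the primes dividing one modulus $q$. Legendre's sieve has error at most $2^{\omega(q)}$, where $\omega(q)$ is the number of prime factors of $q$. This gives the analogue of Theorem 2 with error essentially $H^{-3}$, apart from a harmless explicit term. We can therefore afford to add up about $H^{3/2}$ moduli trivially. The other moduli form the tail of an absolutely convergent series, and they contribute about $H^{-3/2}$.

**Inputs.** Theorem 2 uses only Mertens' bound $\prod_{p\le k}(1-1/p)^{-1}\ll\log k$. Theorem 1(a) also uses the pair average (2), whose standard proof is recalled in the appendix. Part (b) uses the prime number theorem to bound $\Delta_1$. All three inputs are also used in [3]. No result of [3] is used.

**Borrowed ideas.** The expansion of $\mathfrak S$ over squarefree moduli is Gallagher's [5]. Ford [2] applied Legendre's sieve to a single modulus to prove that $A_k\to1$. Finite singular series are read as sieve probabilities in [1] and [3]. Kuperberg [8] uses Rankin's trick and a convexity argument over the differences $h_j-h_i$, as we do in Lemma 4. The Bonferroni step and the deduction of (b) follow [3].

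## 2. Proof of Theorem 2

Fix $2\le k\le H$ and $0<\varepsilon<1$. In this section $q$ and $r$ are squarefree positive integers. The letter $C$ denotes a constant depending only on $\varepsilon$, which may change from line to line.

Put $\kappa=\prod_{p\le k}(1-1/p)^{-k}$. By Mertens' bound, $\kappa\le(C\log k)^k$. For the other primes,

$$(1-1/p)^{-k}\le(1+1/k)^k<e\qquad(p>k).\tag{4}$$

For a tuple $h$ of $s$ distinct integers, define

$$\mathfrak S_q(h)=\prod_{p\mid q}\Big(1-\frac{\nu_p(h)}p\Big)\Big(1-\frac1p\Big)^{-s},\qquad a_r(h)=\prod_{p\mid r}\big(\mathfrak S_p(h)-1\big)=\sum_{q\mid r}\mu(r/q)\,\mathfrak S_q(h).$$

Then $\mathfrak S(h)=\sum_ra_r(h)$. The series converges absolutely, because $a_p(h)\ll_h p^{-2}$.

### 2.1 One modulus

Put $\rho_q=\prod_{p\mid q}(1-1/p)$ and

$$A_k(q)=H^{-k}\sum\nolimits^*_{h\in[H]^k}\mathfrak S_q(h),\qquad \Phi(q)=A_k(q)-1-\binom k2\big(A_2(q)-1\big).$$

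**Lemma 3.** *Let $c_k=\sum_{0\le i<j<k}ij$. For every squarefree $q$,*

$$\Big|\Phi(q)-\frac{c_k}{\rho_q^2H^2}\Big|\le \frac{k^6\kappa\,22^{\omega(q)}}{H^3}.$$

*Proof.* Choose $n$ uniformly modulo $q$, and let $Y$ be the number of integers in $(n,n+H]$ coprime to $q$. Write $Y=b+D$ with $b=\rho_qH$. Then $\mathbb ED=0$. For each $d\mid q$, the number of multiples of $d$ in the interval differs from $H/d$ by at most $1$. So Legendre's inclusion–exclusion formula gives $|D|\le2^{\omega(q)}$.

By the Chinese remainder theorem, $n+h_1,\dots,n+h_k$ are all coprime to $q$ with probability $\rho_q^k\mathfrak S_q(h)$. Summing over $h$ gives

$$A_k(q)=b^{-k}\,\mathbb E\big[Y(Y-1)\cdots(Y-k+1)\big]=\mathbb Ef(1),\qquad f(t)=\prod_{i=0}^{k-1}\Big(1+t\,\frac{D-i}b\Big).$$

For $0\le t\le1$, the $i$th factor lies between $1$ and $(Y-i)/b$. As $|Y-i|\le H$, its absolute value is at most $1/\rho_q$. Also $|D-i|\le k2^{\omega(q)}$, and $\rho_q^{-k}\le\kappa e^{\omega(q)}$ by (4). Since $8e<22$,

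$$|f'''(t)|\le k^3\Big(\frac{k2^{\omega(q)}}{\rho_qH}\Big)^3\rho_q^{-(k-3)}\le\frac{k^6\kappa\,22^{\omega(q)}}{H^3}.$$

By Taylor's theorem, $A_k(q)$ differs by at most this amount from

$$1+\sum_i\frac{\mathbb E(D-i)}b+\sum_{i<j}\frac{\mathbb E\big[(D-i)(D-j)\big]}{b^2}=1+\binom k2\Big(\frac{\mathbb ED^2}{b^2}-\frac1b\Big)+\frac{c_k}{b^2}.$$

For $k=2$ the expansion is exact and $c_2=0$. So the expression in large parentheses equals $A_2(q)-1$. ∎

### 2.2 The tail

We measure the size of a modulus by the weight

$$x_r=\prod_{p\mid r}x_p,\qquad x_p=\min(1,k/p).$$

Using $x_r$ in place of $1/r$ is what keeps the dependence on $k$ small. We have $1/r\le x_r$ and

$$\sum_px_p^{1+\varepsilon}\le k+\int_k^\infty(k/t)^{1+\varepsilon}\,dt\le\frac{2k}\varepsilon.\tag{5}$$

**Lemma 4.** *For $2\le s\le k$ and $\xi>0$,*

$$H^{-s}\sum\nolimits^*_{h\in[H]^s}\ \sum_{r:\,x_r<\xi}|a_r(h)|\le C^k\kappa\,\xi^{1-\varepsilon}.$$

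*Proof.* By Rankin's trick,

$$\sum_{r:\,x_r<\xi}|a_r(h)|\le\sum_r(\xi/x_r)^{1-\varepsilon}|a_r(h)|=\xi^{1-\varepsilon}\prod_p\big(1+x_p^{\varepsilon-1}|a_p(h)|\big).$$

For $p\le k$ we have $x_p=1$ and $|a_p(h)|\le(1-1/p)^{-k}$. These primes contribute a factor at most $2^k\kappa$.

For $p>k$, use (4) and the inequality $|(1-1/p)^s-1+s/p|\le s^2/p^2$ to get

$$|a_p(h)|\le3\Big(\frac{s^2}{p^2}+\frac{s-\nu_p(h)}p\Big)\le3x_p^2+\frac{3x_p}k\,\#\{i<j:\ p\mid h_j-h_i\}.$$

Now use (5), the bound $1+y\le e^y$, and the bound $e^{3y}\le1+20y$ for $0\le y\le1$. They give

$$\prod_{p>k}\big(1+x_p^{\varepsilon-1}|a_p(h)|\big)\le e^{6k/\varepsilon}\prod_{i<j}G(h_j-h_i)^{1/k},\qquad G(n)=\prod_{\substack{p\mid n\\p>k}}(1+20x_p^\varepsilon).$$

It remains to show that the sum over $h$ of the product over $i<j$ is at most $(CH)^s$. Expanding $G(n)$ as a sum over divisors of $n$, and using $1/p=x_p/k$ and (5), we find

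$$\sum_{n=1}^HG(n)\le H\prod_{p>k}\Big(1+\frac{20x_p^\varepsilon}p\Big)\le e^{40/\varepsilon}H.$$

Since $G\ge1$, the arithmetic–geometric mean inequality gives, for $2\le j\le s$,

$$\prod_{i=1}^{j-1}G(h_j-h_i)^{1/k}\le\frac1{j-1}\sum_{i=1}^{j-1}G(h_j-h_i).$$

For any fixed $h_1,\dots,h_{j-1}$, the sum of the right side over $h_j\in[H]\setminus\{h_1,\dots,h_{j-1}\}$ is at most $2e^{40/\varepsilon}H$. Summing over $h_s,h_{s-1},\dots,h_1$ in this order completes the proof. ∎

### 2.3 Summing over the moduli

Let $\Psi(r)=\sum_{q\mid r}\mu(r/q)\Phi(q)$. By the definitions,

$$\Psi(r)=H^{-k}\sum\nolimits^*_{h\in[H]^k}a_r(h)-\binom k2H^{-2}\sum\nolimits^*_{h\in[H]^2}a_r(h)+\Big(\binom k2-1\Big)\mathbf 1_{r=1}.\tag{6}$$

Hence

$$\sum_r\Psi(r)=A_k-1-\binom k2(A_2-1).$$

Take $\xi=H^{-3/2}$. The condition $x_r<\xi$ excludes $r=1$. So (6) and Lemma 4, with $s=k$ and $s=2$, give

$$\sum_{r:\,x_r<\xi}|\Psi(r)|\le C^k\kappa\,\xi^{1-\varepsilon}.$$

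For the other $r$ we use Lemma 3. We have $c_k\le k^4$, $\sum_{q\mid r}22^{\omega(q)}=23^{\omega(r)}$, and

$$0\le\sum_{q\mid r}\frac{\mu(r/q)}{\rho_q^2}=\prod_{p\mid r}\frac{2p-1}{(p-1)^2}\le\frac{6^{\omega(r)}}r\le6^{\omega(r)}x_r.$$

Therefore

$$|\Psi(r)|\le k^6\kappa\,23^{\omega(r)}\big(H^{-2}x_r+H^{-3}\big).$$

If $x_r\ge\xi$, each term in parentheses is at most $\xi x_r\le\xi^{1-\varepsilon}x_r^{1+\varepsilon}$. By (5),

$$\sum_{r:\,x_r\ge\xi}|\Psi(r)|\le2k^6\kappa\,\xi^{1-\varepsilon}\prod_p\big(1+23x_p^{1+\varepsilon}\big)\le C^k\kappa\,\xi^{1-\varepsilon}.$$

Add the two bounds, recall that $\kappa\le(C\log k)^k$, and replace $\varepsilon$ by $2\varepsilon/3$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

From now on $H$ is large, so that $K\le\log H$. The constant $C$ and the implied constants may depend on the fixed parameters of Theorem 1, but not on $k$. Note that $N\ge e^{H/U}$ and $\Lambda\ge\log N-1\gg H$. In particular, $\lambda\ll1$.

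### 3.1 The logarithmic integrals

**Lemma 5.** *For $0\le k\le\log H$ we have $H^kJ_k=\lambda^k+O(C^kH^{-2})$.*

*Proof.* Write $t=M+yN$ with $0<y\le1$, and put $v=(\log t)/\Lambda-1$. Then $\int_0^1v\,dy=0$ by the definition of $\Lambda$. The mean square deviation of $\log t$ from its mean $\Lambda$ is at most its mean square deviation from $\log(M+N)$. Since $y\le t/(M+N)\le1$, this gives

$$\int_0^1v^2\,dy\le\Lambda^{-2}\int_0^1(\log y)^2\,dy\ll H^{-2}.$$

If $y\ge N^{-1/2}$, then $t\ge\sqrt{M+N}$, so $v\ge-1/2$. In this range Taylor's theorem gives

$$(H/\log t)^k=\lambda^k(1+v)^{-k}=\lambda^k(1-kv)+O(C^kv^2).$$

The range $y<N^{-1/2}$ contributes at most $(2H)^kN^{-1/2}$ to $H^kJ_k$. By Cauchy–Schwarz, it contributes $O((k+1)N^{-1/4})$ to $\int_0^1(1-kv)\,dy$. Both quantities are $O(H^{-2})$, because $k\le\log H$ and $N\ge e^{H/U}$. As $\int_0^1(1-kv)\,dy=1$, the lemma follows. ∎

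### 3.2 Part (a)

Counting the $k$-element sets of primes in each interval gives

$$T_k:=\frac1N\sum_{M<n\le M+N}\binom{X(n)}k=\Delta_k+\frac{H^kJ_kA_k}{k!}.$$

Put $g_k=\lambda^k\big(1-\binom k2\eta\big)$. By Theorem 2, (2), Lemma 5 and $A_0=A_1=1$,

$$T_k=\Delta_k+\frac{g_k}{k!}+O\Big(\frac{(C\log(k+2))^k}{k!}\,H^{-3/2+\varepsilon}\Big)\qquad(0\le k\le K).\tag{7}$$

For an integer $x\ge0$, the sum $\sum_{\ell=0}^j(-1)^\ell\binom{m+\ell}m\binom x{m+\ell}$ equals $0$ if $x<m$, equals $1$ if $x=m$, and equals $(-1)^j\binom xm\binom{x-m-1}j$ if $x>m$. Taking $x=X(n)$ and averaging gives the Bonferroni inequalities

$$S_{L+1}\le P(m)\le S_L,\qquad S_j=\sum_{\ell=0}^j(-1)^\ell\binom{m+\ell}mT_{m+\ell}.$$

Let $j\in\{L,L+1\}$ and insert (7). Since $\sum_\ell(C\log(m+\ell+2))^{m+\ell}/\ell!$ converges,

$$S_j=R_j+\frac1{m!}\sum_{\ell=0}^j\frac{(-1)^\ell g_{m+\ell}}{\ell!}+O(H^{-3/2+\varepsilon}).$$

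Extending the sum to all $\ell\ge0$ costs $O(C^L/L!)$, which is $O(H^{-1-\delta+\varepsilon})$ by Stirling's formula. To evaluate the full sum, write $2\binom{m+\ell}2=m(m-1)+2m\ell+\ell(\ell-1)$. Then

$$\frac1{m!}\sum_{\ell=0}^\infty\frac{(-1)^\ell g_{m+\ell}}{\ell!}=\frac{e^{-\lambda}\lambda^m}{m!}\Big\{1-\frac\eta2\big(m(m-1)-2m\lambda+\lambda^2\big)\Big\}=Q(m;\lambda).$$

This proves (a) for $\lambda$. Lemma 5 gives $HJ_1=\lambda+O(H^{-2})$, and $Q(m;\cdot)$ has bounded derivative on bounded intervals. So (a) also holds for $HJ_1$. ∎

### 3.3 Part (b)

Clearly $|\Delta_0|\le2/N$. We use the prime number theorem in the form $\pi(x)=\int_2^x dt/\log t+O(x/\log^3x)$ for $x\ge2$; see [11, Theorem 6.9]. Since $M=O(N)$, it gives

$$T_1=\frac HN\big(\pi(M+N)-\pi(M)\big)+O\Big(\frac{H^2}N\Big)=HJ_1+O(H^{-2}).$$

Thus $\Delta_1\ll H^{-2}$. Under condition 1 it follows that, for $j\in\{L,L+1\}$,

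$$R_j\ll H^{-2}+\tau\sum_{\ell\ge0}\frac{(BU)^{m+\ell}}{m!\,\ell!}\ll H^{-2}+\tau=o(1/H).$$

There are at most $H^k/k!$ sets $\mathcal H$ of size $k$. So condition 2 implies condition 1, with $\tau\ll(\log N)^{-1-\sigma}\ll H^{-1-\sigma}$.

Finally, $K\ll\log\log N$, so $(\log N)^{K+2}=N^{o(1)}$. Hence condition 3 implies condition 2 with $\sigma=1$. ∎

Under the hypothesis of [3, Theorem 1.2] we may take $\delta=\sigma=1$. The error in (1) is then $O(H^{-3/2+\varepsilon})$.

## Appendix. The pair average

Estimate (2) is classical and is quoted in [3]. For completeness we recall the standard contour argument (compare [4]). Nothing here is new.

The factor of $\mathfrak S(\{0,n\})$ at $p$ is $p/(p-1)$ if $p\mid n$, and $p(p-2)/(p-1)^2$ otherwise. Comparing Euler factors gives, for $\operatorname{Re}w>1$,

$$\sum_{n\ge1}\frac{\mathfrak S(\{0,n\})}{n^w}=\zeta(w)\zeta(w+1)Z(w),\qquad Z(w)=\prod_p\Big(1-\frac{(1-p^{-w})^2}{(p-1)^2}\Big).$$

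Let $0<\varepsilon<1/2$. The product $Z$ is holomorphic for $\operatorname{Re}w>-1/2$ and bounded for $\operatorname{Re}w\ge-1/2+\varepsilon$. It satisfies $Z(1)=1/\zeta(2)$, and $Z(w)=1+O(|w|^2)$ near $0$. By Mellin inversion,

$$H^2A_2=2\sum_{n\le H}(H-n)\mathfrak S(\{0,n\})=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\zeta(w)\zeta(w+1)Z(w)\frac{2H^{w+1}}{w(w+1)}\,dw.$$

Move the contour to $\operatorname{Re}w=-1/2+\varepsilon$. This is allowed because $\zeta(w)\zeta(w+1)\ll|w|^{3/2}$ in the strip when $|\operatorname{Im}w|\ge1$. The residue at $w=1$ is $H^2$. Near $w=0$,

$$\zeta(w)=-\tfrac12\big(1+w\log2\pi+\cdots\big),\qquad \zeta(w+1)=w^{-1}(1+\gamma w+\cdots),$$

so the residue there is $-H(\log H+\log2\pi+\gamma-1)=-H^2\eta$. On the new line $\zeta(w)\ll|w|^{1-\varepsilon}$, and $\zeta(w+1)$ has bounded mean square. The remaining integral therefore converges absolutely and is $O(H^{1/2+\varepsilon})$. This proves (2).
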